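\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{conj}{Conjecture}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\NN}{\mathbb N}
\newcommand{\one}{\mathbf 1}
\newcommand{\bv}{\mathbf v}
\newcommand{\eps}{\varepsilon}
\newcommand{\ul}{\underline}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{A short proof of Lech's conjecture for standard graded rings}
\author{Claude}
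\date{Autonomous unpublished manuscript}

\begin{abstract}
Ma proved that $e(R)\le e(S)$ for every flat local extension $R\to S$ in which
$R$ is a standard graded algebra over a perfect field, localized at its
homogeneous maximal ideal. We give a short proof of this theorem. We obtain a
lim Ulrich sequence by applying an exact functor to one free resolution and
counting monomials. From it we deduce a length inequality for finite free
complexes over $R$, which passes to characteristic zero by specializing finitely
many matrices. The proof uses no local or sheaf cohomology, no spectral
sequences, no Cohen factorizations and no Artin approximation.
\end{abstract}

\maketitle

\section{Introduction}

In 1960 Lech asked whether the Hilbert--Samuel multiplicity can drop under a flat
extension \cite{Lec60}.

\begin{conj}[Lech]
If $(R,\m)\to(S,\n)$ is a flat local homomorphism of Noetherian local rings, then
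$e(R)\le e(S)$.
\end{conj}

Lech treated base rings of dimension at most two, and extensions whose closed
fiber is a complete intersection \cite{Lec60,Lec64}. Ma settled dimension three
in equal characteristic \cite{Ma17}, and later standard graded base rings of any
dimension \cite{Ma23}. A recent preprint of OpenAI presents a proof of the whole
conjecture \cite{OAI}. The purpose of this paper is to give a simpler proof of the
main theorem of \cite{Ma23}.

\begin{thmA}[Ma]
Let $R$ be a standard graded algebra over a perfect field $k$, with homogeneous
maximal ideal $\m$. If $R_\m\to(S,\n)$ is a flat local homomorphism of Noetherian
local rings, then $e(R_\m)\le e(S)$.
\end{thmA}

We deduce Theorem A from an inequality in which $S$ does not appear. Write
$d=\dim R$ and $e(R)=e(R_\m)$. By a \emph{short complex} we mean a nonzero complex
$0\to F_d\to\cdots\to F_0\to0$ of finite free $R_\m$-modules with $F_0\ne0$,
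with $\partial F\subseteq\m F$, and with homology of finite length. Put
\[
\delta(s)=e(R)\binom{s+d-1}{d}-\ell(R/\m^s).
\]
This function depends only on the Hilbert function of $R$, and
$\delta(s)=O(s^{d-1})$.

\begin{thmB}
Let $R$ be a standard graded domain of dimension $d\ge2$ over an algebraically
closed field, and let $F$ be a short complex. Let $G$ be a complex of
$R_\m$-modules that has a filtration by subcomplexes with $T$ factors, each
isomorphic to $F$. If $N=H_0(G)$ is killed by $\m^s$, then
\[
T\cdot e(R)\le \ell(N)+\nu(N)\,\delta(s).
\]
\end{thmB}

In the application $N=S/(\ul x)^t$, where $\ul x$ is a minimal reduction of $\n$,
and $T=\binom{t+d-1}{d}$. The last term is then $O(t^{d-1})$, and Theorem A follows
by comparing the coefficients of $t^d$.

Theorem B concerns finitely many matrices over $R_\m$, so it reduces directly to
positive characteristic. There we tensor $G$ with $R$-modules that are nearly free
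over a Noether normalization $A\subseteq R$ generated by linear forms. For a
finitely generated $\NN$-graded $A$-module $U$, let
\[
\eps(U)=\sum_{i\ge0}\ \sum_{j\ge1}\dim_k\Tor_i^A(k,U)_j .
\]
This is the number of basis elements of positive degree in the minimal free
resolution of $U$. It vanishes exactly when $U$ is free with a basis in degree zero.

\begin{thmC}
Let $R$ be a standard graded algebra of dimension $d\ge2$ over an algebraically
closed field $k$ of characteristic $p>0$. There are finitely generated
$\NN$-graded $R$-modules $U_q$, indexed by the powers $q$ of $p$, such that
\[
\dim_k[U_q]_0\ge q^{d-1}\qquad\text{and}\qquad \eps(U_q)=O(q^{d-2}).
\]
\end{thmC}

These estimates imply that $\{U_q\}$ is a lim Ulrich sequence in the sense of
\cite{Ma23}. We will use only the estimates.

\subsection*{Relation to earlier work}
The idea of deriving Lech's inequality from Ulrich modules, or from approximations
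to them, is due to Hochster--Huneke and Hanes \cite{Han}. The modules $U_q$ are a
variant of Ma's \cite{Ma23}, with the twists chosen by Iyengar, Ma and Walker
\cite{IMW1,IMW2}. Behind them is the map $(\mathbb P^1)^n\to\mathbb P^n$ used by
Eisenbud and Schreyer \cite[Section 6]{ES}. Short complexes were applied to Lech's
conjecture in \cite{IMW1}, where their Dutta multiplicity over a standard graded
ring of positive characteristic is shown to be at least $e(R)$. That is the closest
predecessor of Theorem B. Lemma~\ref{lem:acyclic} below is a quantitative form of a
known acyclicity principle \cite{BHM,IMW1}, and the splitting argument that proves
it is also used in \cite[Section 2.2]{OAI}.

The simplification comes from two changes. The first is the proof of Theorem C.
In \cite{Ma23} the modules are controlled through local cohomology of Segre
products and spectral sequences, and rings that are not Cohen--Macaulay require a
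second argument and the theory of weakly lim Cohen--Macaulay sequences. In
\cite{IMW1,IMW2} one estimates sheaf cohomology and then passes from sheaves to
modules. Here $U_q$ is the value of an exact functor on a module that does not
depend on $q$, so a single estimate for free modules handles every $R$.

The second change is Theorem B. Both \cite{Ma23} and \cite{OAI} reach
characteristic zero by descending the map $R\to S$ with Artin approximation. We
never descend $S$. The argument of \cite{OAI} proves more, but already in positive
characteristic it needs Cohen factorizations, normalized lengths and hyperhomology
on a blowup. The bibliography of \cite{KC} lists two further preliminary drafts on
the general conjecture. We have not seen them, and our comparison does not cover them.

\subsection*{Notation and conventions}
Rings are commutative and Noetherian. We write $\ell$ for length, $\nu$ for the
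minimal number of generators, $K(\ul x;M)$ for the Koszul complex, and $M_j$ or
$[M]_j$ for a graded component. Unmarked tensor products are over $R$.

\section{Lim Ulrich sequences and short complexes}

We first record the results that we quote. Besides the basic properties of
multiplicity and flatness \cite[\S\S14, 15, 22]{Mat} and Hilbert's syzygy theorem,
they are the following.

\begin{itemize}
\item[(F1)] If $Q$ is a prime of a complete local ring $S$ and
$\dim S_Q+\dim S/Q=\dim S$, then $e(S_Q)\le e(S)$ \cite[(40.1)]{Nag}.
\item[(F2)] A perfect subfield of a complete local ring is contained in a
coefficient field \cite[Theorem 28.3]{Mat}.
\item[(F3)] Over a local ring, a complex in nonnegative degrees with finitely
generated homology has a minimal resolution by finite free modules in nonnegative
degrees \cite[Chapter 2]{Rob}.
\item[(F4)] Let $\Lambda$ be a domain and $R_\Lambda$ a finitely generated
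$\NN$-graded algebra with degree zero part $\Lambda$, whose generic fiber is
geometrically integral. After inverting one nonzero element of $\Lambda$, every
graded component of $R_\Lambda$ is free \cite[Theorem 14.4]{Eis} and every fiber is
geometrically integral \cite[(9.7.7)]{EGA}.
\end{itemize}

In this section $R$ is a standard graded domain of dimension $d$ over an infinite
field $k$, and $A=k[z_1,\dots,z_d]$ is a Noether normalization with $z_i\in R_1$.
Comparing Hilbert polynomials gives $\rank_AR=e(R)$. If $U$ is a finitely generated
$\NN$-graded $R$-module, the degree zero part of $\Tor_i^A(k,U)$ is $U_0$ for $i=0$
and is zero for $i\ge1$. Hence
\begin{equation}\label{eq:eps}
\nu_A(U)\le\dim_kU_0+\eps(U),\qquad
\dim_k\Tor_i^A(k,U)\le\eps(U)\quad\text{for } i\ge1.
\end{equation}

If $F$ is a short complex and $r\in\m$, then $F[1/r]$ is a bounded exact complex of
free modules, so it is contractible. Clearing denominators shows that multiplication
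by some power of $r$ is null-homotopic on $F$.

\begin{lemma}\label{lem:acyclic}
For every short complex $F$ there is a constant $C$ such that
$\ell(H_i(F\otimes U))\le C\eps(U)$ for all $i\ge1$ and all finitely generated
$\NN$-graded $R$-modules $U$.
\end{lemma}

\begin{proof}
Choose $c$ so that each $y_j=z_j^c$ is null-homotopic on $F$. The mapping cone of
$y_j$ on $F$ is then isomorphic to $F\oplus F[1]$. Repeating this $d$ times, we see
that $H_i(F\otimes U)$ is a direct summand of $H_{i+d}(F\otimes K(\ul y;U))$.
Filtering $F$ by homological degree gives
\[
\ell(H_i(F\otimes U))\le\sum_{a=0}^d\rank F_a\cdot\ell\big(H_{i+d-a}(\ul y;U)\big).
\]
Every index $j=i+d-a$ is positive. The module
$H_j(\ul y;U)=\Tor_j^A(A/(\ul y),U)$ has length at most $c^d\eps(U)$, by
\eqref{eq:eps} and because $\ell(A/(\ul y))=c^d$.
\end{proof}

\begin{proposition}\label{prop:ineq}
Suppose there is a sequence of finitely generated $\NN$-graded $R$-modules $U$
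along which $\dim_kU_0\to\infty$ and $\eps(U)/\dim_kU_0\to0$. Then for $F$, $G$, $T$,
$N$ and $s$ as in Theorem B we have $T\cdot e(R)\le\ell(N)+\nu(N)\delta(s)$.
\end{proposition}

\begin{proof}
Take $U$ in the sequence and write $u=\dim_kU_0$, $\eps=\eps(U)$ and $e=e(R)$. We may
assume $\eps<u$. We bound the length of $N\otimes U=H_0(G\otimes U)$ from both sides.

A step $0\to G'\to G''\to F\to0$ of the filtration splits in each degree, so it
gives an exact sequence
\[
H_1(F\otimes U)\to H_0(G'\otimes U)\to H_0(G''\otimes U)\to H_0(F\otimes U)\to0.
\]
Since $H_0(F)\ne0$, the module $H_0(F\otimes U)$ maps onto $U/\m U$, which has length
at least $u$. Lemma~\ref{lem:acyclic} therefore yields
\begin{equation}\label{eq:lower}
\ell(N\otimes U)\ge T(u-C\eps).
\end{equation}

A basis of $U_0$ is part of a minimal generating set of $U$ over $A$. So the kernel
of $A\otimes_kU_0\to U$ lies in the first syzygy of $U$, and has rank at most $\eps$
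by \eqref{eq:eps}. Thus $e\cdot\rank_R(RU_0)=\rank_A(RU_0)\ge u-\eps$, and $U_0$
contains $\rho=\lceil(u-\eps)/e\rceil$ elements that are linearly independent over
$R$. They define a degree-preserving injection $R^\rho\to U$. As $\m^s=R_{\ge s}$ and
$\m^sU\subseteq U_{\ge s}$, it induces an exact sequence
\[
0\to(R/\m^s)^\rho\to U/\m^sU\to D\to0.
\]
The middle term has length at most
$\nu_A(U)\,\ell(A/(\ul z)^s)\le(u+\eps)\binom{s+d-1}{d}$. Tensor the sequence with
$N$. Using $\m^sN=0$ and $\ell(N\otimes D)\le\nu(N)\ell(D)$, we get
\begin{equation}\label{eq:upper}
\ell(N\otimes U)\le\rho\,\ell(N)
+\nu(N)\left((u+\eps)\binom{s+d-1}{d}-\rho\,\ell(R/\m^s)\right).
\end{equation}
Combine \eqref{eq:lower} and \eqref{eq:upper} and multiply by $e/u$. Along the
sequence, $\eps/u\to0$ and $e\rho/u\to1$, so the limit is the asserted inequality.
\end{proof}

\section{Proofs of the main results}

We prove Theorems C, B and A, in that order.

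\begin{setting}\label{set}
Let $k$ be algebraically closed of characteristic $p>0$, let $A=k[z_1,\dots,z_d]$,
and put $n=d-1\ge1$. Give $P=k[a_1,b_1,\dots,a_n,b_n]$ the $\NN^n$-grading in which
$a_i$ and $b_i$ have the $i$-th unit vector as degree. Write $\one=(1,\dots,1)$ and
$\bv=(1,2,\dots,n)$. Define $A\to P$ by sending $z_i$ to the coefficient of
$\tau^{i-1}$ in $\prod_{j=1}^n(a_j+b_j\tau)$, an element of degree $\one$.

For an $\NN^n$-graded $P$-module $M$ and a power $q\ge1$ of $p$, set
\[
\Phi_q(M)=\bigoplus_{j\ge0}M_{q(j\one+\bv)},
\]
and let $f\in A$ act as multiplication by $f^q$. This is an $A$-module graded by $j$,
and the functor $\Phi_q$ is exact. Since $k$ is perfect, twisting the action of $k$
does not change dimensions.
\end{setting}

The next lemma restates the classical basis of a polynomial ring over the symmetric
polynomials.

\begin{lemma}\label{lem:free}
The $A$-module $W=\Phi_1(P(-\one))$ is nonzero and free with a basis in degree zero.
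In particular $A\to P$ is injective. Moreover $\Phi_1(P(-c))$ is finitely generated
for every $c\in\NN^n$.
\end{lemma}

\begin{proof}
Set all $a_i=1$. This identifies $W_j$ with the polynomials in $b_1,\dots,b_n$ of
degree less than $j+i$ in each $b_i$. It identifies $A_j$ with the polynomials of
degree at most $j$ in the elementary symmetric functions $\sigma_1,\dots,\sigma_n$.

Let $E=k(\sigma_1,\dots,\sigma_n)$. Permutations of $b_1,\dots,b_i$ fix the field
$E(b_{i+1},\dots,b_n)$, so $b_i$ has degree at least $i$ over it. Hence the $n!$
monomials that span $W_0$ are linearly independent over $E$, and
$A_j\otimes_kW_0\to W_j$ is injective. Both sides have dimension
$n!\binom{j+n}{n}=(j+1)\cdots(j+n)$, so the map is bijective.

Finally, multiplication by a monomial of degree $c$ embeds $\Phi_1(P(-c))$ in $W$,
raising degrees by one.
\end{proof}

\begin{lemma}\label{lem:count}
For every finitely generated $\NN^n$-graded $P$-module $M$, the $A$-modules
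$\Phi_q(M)$ are finitely generated and $\eps(\Phi_q(M))=O(q^{n-1})$.
\end{lemma}

\begin{proof}
For an exact sequence $0\to U'\to U\to U''\to0$ of finitely generated $\NN$-graded
$A$-modules, the long exact sequence of $\Tor$ gives
$\eps(U'')\le\eps(U)+\eps(U')$. Since $\Phi_q$ is exact and $M$ has a finite
$\NN^n$-graded free resolution, we may assume that $M=P(-h)$ with $h\in\NN^n$.

The ring $P$ is free over its subring of $q$-th powers, with basis the monomials
$a^\alpha b^\beta$ for $\alpha,\beta\in\{0,\dots,q-1\}^n$. Such a monomial contributes
to $\Phi_q(M)$ only if $\alpha+\beta+h\in q\NN^n$. For each $\alpha$ exactly one
$\beta$ has this property; write $\alpha+\beta+h=qc_\alpha$. The maps
$f\mapsto f^qa^\alpha b^\beta$ give an isomorphism of graded $A$-modules
\[
\bigoplus_\alpha\Phi_1(P(-c_\alpha))\cong\Phi_q(P(-h)).
\]
Finite generation now follows from Lemma~\ref{lem:free}.

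Let $q>\max_ih_i$. Then every $c_\alpha$ lies in $\{0,1,2\}^n$, so $\eps$ is bounded on
the summands independently of $q$. If $0<\alpha_i<q-h_i$ for all $i$, then
$c_\alpha=\one$ and the summand is $W$, for which $\eps(W)=0$. At most
$\sum_i(h_i+1)q^{n-1}$ summands remain.
\end{proof}

\begin{proof}[Proof of Theorem C]
Let $B=R\otimes_AP$. This is an $\NN^n$-graded ring, with $R_j$ placed in degree
$j\one$, and it is a finite $P$-module. Put $U_q=\Phi_q(B)$. Letting $r\in R$ act as
$r^q$ makes $U_q$ a graded $R$-module and extends the action of $A$. By
Lemma~\ref{lem:count}, $U_q$ is finitely generated and $\eps(U_q)=O(q^{d-2})$.

Since $1\in R$ is not $A$-torsion, there is an $A$-linear map $\phi\colon R\to A$ with
$\phi(1)\ne0$. The induced composite $P\to B\to P$ is multiplication by the nonzero
element $\phi(1)$. So $P\to B$ is injective, and
$\dim_k[U_q]_0\ge\dim_kP_{q\bv}\ge q^{d-1}$.
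\end{proof}

\begin{proof}[Proof of Theorem B]
In positive characteristic, combine Theorem C with Proposition~\ref{prop:ineq}.
Suppose now that the ground field $k$ has characteristic zero.

Choose bases in which the differentials of $G$ are block triangular, with those of $F$
on the diagonal. For each element of a basis of $R_1$, choose a null-homotopy on $F$
for some power of it. The entries of all these matrices lie in $R[1/g]$ for a single
$g\in1+\m$. The ring $R$, the element $g$, the matrices and the identities they
satisfy involve finitely many elements of $k$. They are therefore defined over a
finitely generated subring $\Lambda\subseteq k$. We obtain a graded $\Lambda$-algebra
$R_\Lambda$ with $R_\Lambda\otimes_\Lambda k=R$, and complexes $F_\Lambda$ and
$G_\Lambda$ of the same shape over $R_\Lambda[1/g]$.

Put $N_\Lambda=H_0(G_\Lambda)$ and $\m_\Lambda=[R_\Lambda]_{\ge1}$. The
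$\Lambda$-modules $N_\Lambda/\m_\Lambda^jN_\Lambda$ are finitely generated, because $g$
is a unit modulo $\m_\Lambda^j$, and their formation commutes with base change. After
inverting one nonzero element of $\Lambda$, we may assume that they are free for
$j=1,s,s+1$ and that the conclusions of (F4) hold.

Let $k'$ be the algebraic closure of the residue field of a maximal ideal of
$\Lambda$. It has positive characteristic. The ring $R'=R_\Lambda\otimes_\Lambda k'$ is
a standard graded domain with the same Hilbert function as $R$, hence with the same
$d$, $e$ and $\delta$. Let $F'$, $G'$ and $N'$ be obtained by base change to
$R'_{\m'}$. The homotopies show that $F'$ has homology of finite length, so $F'$ is a
short complex, and $G'$ is filtered by $T$ copies of it. We have
\[
\ell(N'/\m'^jN')=\ell(N/\m^jN)\qquad\text{for } j=1,s,s+1.
\]
Thus $\nu(N')=\nu(N)$. By Nakayama's lemma $\m'^sN'=0$, and so $\ell(N')=\ell(N)$. The
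inequality for $G'$, which is already proved, is therefore the inequality for $G$.
\end{proof}

\begin{proof}[Proof of Theorem A]
We begin with three standard reductions; compare \cite[Lemmas 2.2 and 5.1]{Ma17}.

First, we may assume that $S$ is complete and $S/\m S$ has finite length. Indeed,
complete $S$ and choose a minimal prime $Q$ of $\m S$ with $\dim S/Q=\dim S/\m S$.
Flatness gives $\dim S_Q=d$ and $\dim S/Q=\dim S-d$. By (F1) we may replace $S$ by the
completion of $S_Q$.

Second, we may assume that $k$ is algebraically closed and $S/\n=k$. By (F2), write
$S=L[[\ul w]]/J$ with $k\subseteq L$. Put
$S'=\overline L[[\ul w]]/J\overline L[[\ul w]]$ and $R'=R\otimes_k\overline L$. Then
$S'$ is flat over $S$ with maximal ideal $\n S'$, so $e(S')=e(S)$. Also $e(R')=e(R)$.
Since $\Tor_1^{R'}(R'/\m R',S')=\Tor_1^R(k,S')=0$, the local criterion shows that $S'$
is flat over $R'_{\m R'}$. Replace $R$ and $S$ by $R'$ and $S'$.

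Third, we may assume that $R$ is a domain. Filter $R$ by shifts of rings $R/\p$, with
$\p$ a homogeneous prime, and tensor the filtration with $S$. Each $S/\p S$ is flat
over $(R/\p)_\m$ and has the same dimension. So $e(R)=\sum e(R/\p)$ and
$e(S)=\sum e(S/\p S)$, where both sums run over the factors of dimension $d$.

If now $d\le1$, then $R$ is $k$ or $k[z]$, and $e(R)=1\le e(S)$. So let $d\ge2$. Choose
a minimal reduction $\ul x=x_1,\dots,x_d$ of $\n$, and choose $c$ with
$\n^c\subseteq(\ul x)$. The complex $K=K(\ul x;S)$ consists of flat $R_\m$-modules, and
its homology has finite length over $R_\m$ because $S/\n=k$. Let $F\to K$ be a minimal
free resolution over $R_\m$, as in (F3). A quasi-isomorphism of bounded below
complexes of flat modules remains one after tensoring, so
\[
F_i\otimes k=H_i(F\otimes k)\cong H_i(\ul x;S/\m S).
\]
This vanishes for $i>d$ and is nonzero for $i=0$. Thus $F$ is a short complex.

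For $t\ge1$ and indeterminates $\ul X=X_1,\dots,X_d$, consider
\[
K_t=K\big(x_1-X_1,\dots,x_d-X_d;\ S[\ul X]/(\ul X)^t\big),
\qquad H_0(K_t)=S/(\ul x)^t.
\]
The module $S[\ul X]/(\ul X)^t$ has a filtration by monomial ideals with
$T=\binom{t+d-1}{d}$ factors, each isomorphic to $S[\ul X]/(\ul X)$. Hence $K_t$ has a
filtration with $T$ factors isomorphic to $K$.

It follows by induction that $K_t$ is quasi-isomorphic to a complex $G$ filtered by $T$
copies of $F$. Indeed, let $0\to K'\to K''\to K\to0$ be a step of the filtration, and
suppose $G'\simeq K'$ has been constructed. In the derived category of $R_\m$, the
complex $K''$ is the cone of a morphism $K[-1]\to K'$. As $F$ is a bounded complex of
free modules, this morphism is represented by a chain map $F[-1]\to G'$. Its mapping
cone $G''\simeq K''$ contains $G'$ as a subcomplex, with quotient $F$.

The module $N=H_0(G)\cong S/(\ul x)^t$ is killed by $\m^{ct}$. It has the same length
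over $R$ as over $S$, and it needs at most $\ell(S/\m S)$ generators over $R$.
Theorem B gives
\[
\binom{t+d-1}{d}e(R)\le\ell\big(S/(\ul x)^t\big)+\nu(N)\,\delta(ct)
=\ell\big(S/(\ul x)^t\big)+O(t^{d-1}).
\]
Multiply by $d!/t^d$ and let $t\to\infty$. We obtain $e(R)\le e((\ul x),S)=e(S)$.
\end{proof}

\begin{remark}
In characteristic zero, the prime $p$ chosen in the proof of Theorem B depends on $G$,
and hence on $t$. This does no harm, because the error term $\nu(N)\delta(s)$ does not
involve $p$. That is why no model of $S$ in positive characteristic is needed.
\end{remark}

\end{document}
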